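\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\fraki}{\mathfrak{i}}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Iso}{\mathrm{I}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the homogeneity theorem for parallel submanifolds without Euclidean factor}
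\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a parallel isometric immersion of a product $M$ of simply connected
irreducible symmetric spaces into a symmetric space of compact or non-compact
type. For factors of dimension at least three, Jentsch showed that $f(M)$ is a
homogeneous submanifold exactly when no product slice is mapped into a flat, and
he found three further equivalent conditions. We give a short, self-contained
proof of all these equivalences, which also covers factors of dimension two.
The main step shows that the part of the second fundamental form orthogonal to the
extrinsic holonomy Lie algebra takes its values in the kernel of a Ricci tensor.
\end{abstract}

\section{Introduction}

Let $f:M\to N$ be an isometric immersion into a Riemannian symmetric space. We
write $f^*TN=TM\oplus\bot f$ and denote the second fundamental form by $h$, the
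shape operator by $S$ and the normal connection by $\nabla^\bot$. Thus
\[
\nabla^N_XY=\nabla^M_XY+h(X,Y),\qquad \nabla^N_X\xi=-S_\xi X+\nabla^\bot_X\xi
\]
for tangent fields $X,Y$ and normal fields $\xi$.

\begin{definition}
The immersion $f$ is \emph{parallel} if the covariant derivative of $h$ with
respect to $\nabla^M$ and $\nabla^\bot$ vanishes.
\end{definition}

By the work of Ferus~\cite{F} and Str\"ubing~\cite{St}, a complete parallel
submanifold of Euclidean space is extrinsically symmetric, and hence an orbit of a
group of isometries. In symmetric spaces of higher rank homogeneity can fail, as it
does for generic circles in $\CP^1\times\CP^1$ (see~\cite[Sec.~1.1]{J2}). We
therefore exclude Euclidean factors of $M$.
\textbf{\boldmath From now on $N$ is a symmetric space of compact or non-compact
type, $M=M_1\times\dots\times M_r$ is a product of simply connected irreducible
symmetric spaces of dimension at least two, and $f:M\to N$ is a parallel isometric
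immersion.}

\begin{example}
The Segre embedding $\CP^1\times\CP^m\to\CP^{2m+1}$ is of this kind, and its image
is homogeneous. If $N$ is of non-compact type and of rank at least three, a round
$2$-sphere inside a flat of $N$ is also of this kind. It is not homogeneous in $N$,
as Theorem~\ref{th:main} will show.
\end{example}

Under the assumption $\dim M_i\geq3$, Jentsch proved that flats are the only
obstruction to homogeneity, first for $r=1$ in~\cite{J2} and then for all $r$
in~\cite[Sec.~2.6]{J3}. His proof bounds by two the dimension of a certain part of
the centralizer of a holonomy algebra, which is why he needs $\dim M_i\geq 3$. It
uses a decomposition of the first normal bundle, a $(\mathbb Z/2\mathbb Z)^r$-grading,
a case analysis of tensor products of isotropy representations and, through~\cite{J2},
Ferus' classification. In~\cite{J4} the dimension restriction is removed for the
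Grassmannians of oriented real $2$-planes and their duals, by classifying their
parallel submanifolds.

We prove the full theorem without these tools and without the restriction. Instead
of estimating the centralizer, we show that the relevant elements $A$ commute with
all curvature endomorphisms of the osculating space and lie in the kernel of its
curvature operator. The Bianchi identity then gives $\Ric\circ A=0$, and this
produces a flat. All factors are treated at once.

Several ingredients are known, and we reprove them in the form we need.
Proposition~\ref{p:hol} is a reformulation of results of Jentsch
(see~\cite{J1} and~\cite[Sec.~2.1--2.2]{J4}). The projection~\eqref{eq:A} and the
observation that it centralizes the holonomy algebra come from~\cite{J2,J3}. The
construction of a transitive group from Killing fields and the alternative ``flat
or irreducible'' in Section~\ref{se:main} also go back to~\cite{J2}. Recovering $f$ from a differential
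equation is Str\"ubing's method~\cite{St}; see also Eschenburg~\cite{E}.
The computation~\eqref{eq:bianchi} is the classical one showing that K\"ahler manifolds
with special unitary holonomy are Ricci flat~\cite[Ch.~IX, \S4]{KN}. What is new
here, as far as we know, is Theorem~\ref{th:key} with its proof, and the resulting
extension to two-dimensional factors.

\subsection*{Plan of the article}
Section~\ref{se:overview} fixes the notation and states the results, the principal
one being Theorem~\ref{th:main}. Sections~\ref{se:hol}--\ref{se:main} contain the
proofs. They rely only on textbook results, which are listed in
Section~\ref{se:facts} or quoted where they are used.

\section{Overview}\label{se:overview}

\subsection{Notation and classical facts}\label{se:facts}
Manifolds are connected, submanifolds need not be embedded, and curves are piecewise
smooth. A \emph{flat} of $N$ is a flat totally geodesic submanifold. Fix $p\in M$.
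Let $D^i\subset TM$ be the distribution belonging to $M_i$ and let $L_i(p)\cong M_i$ be its
leaf through $p$. Put
\[
o:=f(p),\qquad W:=T_pM\subset T_oN,\qquad W_i:=D^i_p .
\]
We identify the Lie algebra $\fraki(N)$ of the isometry group $\Iso(N)$ with the
space of Killing fields. We use the following facts; see~\cite[Ch.~IV]{KN} for (F1)
and~\cite[Ch.~IV--V]{He} for (F2)--(F4).

\begin{itemize}
\item[(F1)] $\Hol(M)=\Hol(M_1)\times\dots\times\Hol(M_r)$ is connected, and
$\Hol(M_i)$ acts irreducibly on $W_i$ and trivially on $W_j$ for $j\neq i$. As
$\dim W_i\geq2$, it fixes no non-zero vector of $W_i$, and the $\Hol(M)$-invariant
subspaces of $W$ are the sums of some of the $W_i$.

\item[(F2)] The sectional curvature of $N$ does not change sign, and
$\g{R^N(u,v)v}{u}=0$ implies $R^N(u,v)=0$.

\item[(F3)] For every $q\in N$, the map $X\mapsto(X(q),(\nabla^NX)_q)$ is an
isomorphism of $\fraki(N)$ onto
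$T_qN\oplus\mathrm{span}\{R^N(u,v)\mid u,v\in T_qN\}$. This expresses the relation
$\mathfrak k=[\mathfrak p,\mathfrak p]$ for the Cartan decomposition.

\item[(F4)] If a subspace $E\subset T_oN$ satisfies $R^N(E,E)E\subset E$, then
$\exp_o(E)$ is a totally geodesic symmetric space with curvature tensor $R^N|E$. If
$R^N(E,E)=0$, then $\exp_o|E$ is a totally geodesic isometric immersion of the
Euclidean space $E$ onto a flat. Every flat lies in a maximal flat, and maximal flats are embedded.
\end{itemize}

\subsection{The second osculating bundle}
Let $\bbF\subset\bot f$ be spanned by the values of $h$, and put
\[
\osc f:=TM\oplus\bbF,\qquad U:=\bbF_p,\qquad V:=\osc_pf=W\oplus U .
\]
Since $h$ is parallel, $\osc f$ is a subbundle preserved by the \emph{split connection}
$\nabla^\spl:=\nabla^M\oplus\nabla^\bot$. For $x\in T_qM$ define
$\bh(x)\in\so(\osc_qf)$ by $\bh(x)(y+\xi):=h(x,y)-S_\xi x$. Then $\bh$ is
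split-parallel, $\nabla^N$ also preserves $\osc f$, and on this bundle
\begin{align}
\nabla^N_x&=\nabla^\spl_x+\bh(x),\label{eq:GW}\\
R^N(x,y)&=R^\spl(x,y)+[\bh(x),\bh(y)]\label{eq:GCR}
\end{align}
for tangent vectors $x,y$. The right-hand side of~\eqref{eq:GCR} is a split-parallel
tensor. Indeed, $R^M$ is parallel, and on $\bbF$ the normal curvature is given by
\[
R^\bot(x,y)h(z,w)=h(R^M(x,y)z,w)+h(z,R^M(x,y)w).
\]

We call an element of $\so(V)$ \emph{even} if it preserves $W$ and $U$, and
\emph{odd} if it maps each of them into the other. This defines a grading
$\so(V)=\so(V)_+\oplus\so(V)_-$, which is orthogonal for the invariant inner product
$-\mathrm{trace}(AB)$. For $x,y\in W$, the map $\bh(x)$ is odd and $R^N(x,y)|V$ is
even.

We identify $\Lambda^2V$ with $\so(V)$ by $(u\wedge v)w:=\g vw u-\g uw v$. Then
\[
[B,u\wedge v]=Bu\wedge v+u\wedge Bv\quad(B\in\so(V)),\qquad
\so(V)_+=\Lambda^2W\oplus\Lambda^2U .
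\]
For $u,v,w\in V$ let $R(u,v)w$ be the orthogonal projection of $R^N(u,v)w$ to $V$.
The tensor $R$ has the algebraic symmetries of a curvature tensor. In particular, its
\emph{curvature operator}
\[
\rho:\so(V)\to\so(V),\qquad \rho(u\wedge v):=R(u,v),
\]
is self-adjoint. The same definition applies at every point of $M$, and $\rho$ is
$\nabla^N$-parallel because $R^N$ and $\osc f$ are.

\subsection{The extrinsic holonomy Lie algebra}
Let $K\subset\mathrm O(V)$ be the holonomy group of $(\osc f,\nabla^\spl)$. It is
connected, it acts on $W$ as $\Hol(M)$, and $\bh:W\to\so(V)$ is $K$-equivariant.

\begin{definition}
The \emph{extrinsic holonomy Lie algebra} $\frakh\subset\so(V)$ is the Lie algebra of
the holonomy group of $(\osc f,\nabla^N)$. We let $P$ be the smallest subspace of
$\so(V)$ which contains $\Lambda^2W$ and is invariant under $\ad\,\bh(x)$ for all
$x\in W$.
\end{definition}

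\begin{proposition}\label{p:hol}
\begin{enumerate}
\item $P$ contains $\so(V)_+$.
\item $\frakh=\rho(P)$. Every element of $\frakh$ is the restriction to $V$ of a
linear combination of endomorphisms $R^N(u,v)$.
\item If $B\in\bh(W)+\frakh$ and $\omega\in P$, then $[B,\omega]\in P$ and
$\rho[B,\omega]=[B,\rho\,\omega]$.
\item $\frakh$ is a graded subspace of $\so(V)$ and is normalized by $K$.
\end{enumerate}
\end{proposition}

This is proved in Section~\ref{se:hol}.

\subsection{The part of $\bh$ orthogonal to $\frakh$}
For $x\in W$ define $A(x)\in\so(V)$ by
\begin{equation}\label{eq:A}
A(x)\perp\frakh,\qquad \bh(x)-A(x)\in\frakh ,
\end{equation}
and let $Z\subset V$ be the sum of the images of all the $A(x)$.

\begin{theorem}\label{th:key}
We have $R^N(Z,V)=0$ and $\bh(W)Z\subset Z$. If $\bh(W)\not\subset\frakh$, then
$W_i\subset Z$ for some $i$.
\end{theorem}

This is proved in Section~\ref{se:key}.

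\subsection{Homogeneity}\label{se:hom}
\begin{definition}
A submanifold $M'\subset N$ is \emph{homogeneous} if it is an orbit of a connected Lie
subgroup of $\Iso(N)$. It has \emph{extrinsically homogeneous tangent holonomy
bundle} if some connected Lie subgroup $G\subset\Iso(N)$ preserves $M'$ and has the
following property: for every curve $c:[0,1]\to M'$ there is $g\in G$ with
$g(c(0))=c(1)$ whose differential restricts to the parallel displacement of $TM'$
along $c$.
\end{definition}

By~\eqref{eq:GCR}, $R^N$ restricts to a $\nabla^M$-parallel tensor on $TM$ with values
in $TM$. For $x,y,z\in W_i$ the vector $R^N(x,y)z\in W$ is therefore fixed by
$\Hol(M_j)$ for all $j\neq i$, so it lies in $W_i$ by (F1). Hence, by (F4),
\[
\bar M_i:=\exp_o(W_i)
\]
is a totally geodesic symmetric space in $N$. We call it irreducible if its universal
cover is irreducible.

\begin{theorem}[Main Theorem]\label{th:main}
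Under the standing assumptions, the following conditions are equivalent.
\begin{enumerate}
\item For each $i$, no flat of $N$ contains $f(L_i(p))$.
\item $f(M)$ is a homogeneous submanifold of $N$.
\item $f(M)$ is a submanifold of $N$ with extrinsically homogeneous tangent holonomy
bundle.
\item $\bh(T_pM)\subset\frakh$.
\item For each $i$, the symmetric space $\bar M_i$ is irreducible.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{J3} is the case where all $\dim M_i\geq3$. The proof is in
Section~\ref{se:main}. Since $M_i$ is not flat, it cannot be immersed isometrically
into a flat of dimension at most $\dim M_i$. Thus we obtain:

\begin{corollary}
If $\dim M_i\geq\mathrm{rank}\,N$ for all $i$, then $f(M)$ is a homogeneous
submanifold. In particular, this is always so if $N$ has rank at most two.
\end{corollary}

\section{Proof of Proposition~\ref{p:hol}}\label{se:hol}

\begin{proof}
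For (a), let $x,y\in W$. Since $\bh(x)\bh(y)$ preserves $W$, we have modulo $\Lambda^2W$
\[
[\bh(x),[\bh(y),x\wedge y]]\equiv h(x,x)\wedge h(y,y)+h(y,x)\wedge h(x,y)
=h(x,x)\wedge h(y,y).
\]
The vectors $h(x,x)$ span $U$. Hence $\Lambda^2U\subset P$, which proves (a).

For the other parts, define subbundles of $\so(\osc f)$ fibrewise by
\[
\bbP_0:=\Lambda^2TM,\qquad \bbP_{k+1}:=\bbP_k+\mathrm{span}\,[\bh(TM),\bbP_k].
\]
They are split-parallel, and they increase to a subbundle $\bbP$ whose fibre at $p$ is
$P$. By~\eqref{eq:GW}, sections of $\so(\osc f)$ satisfy
\begin{equation}\label{eq:diff}
\nabla^N_x\omega-\nabla^\spl_x\omega=[\bh(x),\omega].
\end{equation}

We show by induction that $\rho|\bbP_k$ is split-parallel. For $k=0$ this was noted
after~\eqref{eq:GCR}. If it holds for $k$, then on sections of $\bbP_k$ the map $\rho$
commutes with both $\nabla^N$ and $\nabla^\spl$. By~\eqref{eq:diff},
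\begin{equation}\label{eq:equiv}
\rho[\bh(x),\omega]=[\bh(x),\rho\,\omega]\qquad(\omega\in\bbP_k).
\end{equation}
If $x$ and $\omega$ are split-parallel along a curve, then so is the right-hand side
of~\eqref{eq:equiv}. Hence $\rho|\bbP_{k+1}$ is split-parallel. We conclude that $\rho|\bbP$ is
split-parallel and that~\eqref{eq:equiv} holds on all of $\bbP$.

By~\eqref{eq:diff}, $\bbP$ is $\nabla^N$-parallel, and a $\nabla^N$-parallel subbundle
containing $\bbP_k$ also contains $\bbP_{k+1}$. So $\bbP$ is the smallest
$\nabla^N$-parallel subbundle containing $\Lambda^2TM$. In other words, $P$ is spanned
by the elements $u\wedge v$, where $(u,v)$ is the $\nabla^N$-translate to $p$, along some curve in $M$,
of a pair of tangent vectors of $M$. By the Ambrose--Singer
theorem~\cite[Ch.~II, Thm.~8.1]{KN}, $\frakh$ is spanned by the corresponding
translates of the curvature endomorphisms of $(\osc f,\nabla^N)$. As $R^N$ is
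parallel, these are the maps $R^N(u,v)|V=\rho(u\wedge v)$. This proves (b).

Part (c) for $B\in\bh(W)$ follows from~\eqref{eq:equiv}. For $B\in\frakh$ it holds
because $\bbP$ and $\rho$ are $\nabla^N$-parallel.

Finally, by (b) and~\eqref{eq:equiv}, $\frakh$ is spanned by the brackets
\[
[\bh(x_1),[\dots,[\bh(x_k),R(y,z)]\dots]]\qquad(k\geq0,\ x_1,\dots,x_k,y,z\in W).
\]
Each of them has the parity of $k$. Moreover, $K$ normalizes $\rho(P)$ because
$\rho|\bbP$ is split-parallel. This proves (d).
\end{proof}

\section{Proof of Theorem~\ref{th:key}}\label{se:key}

\begin{proof}
By Proposition~\ref{p:hol}(d), each $A(x)$ is odd and the map $x\mapsto A(x)$ is
$K$-equivariant. Fix $x\in W$ and write $A:=A(x)$. Since $A\in\bh(W)+\frakh$, parts (b) and
(c) of the proposition give $[A,\frakh]\subset\frakh$. Since $A\perp\frakh$ and $\frakh$ is a subalgebra, also
$[A,\frakh]\perp\frakh$. Therefore
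\begin{equation}\label{eq:central}
[A,\frakh]=0 .
\end{equation}

\medskip\noindent\textbf{Step 1: $\rho\circ\ad A=0$.}
For $\omega\in P$ we have $\rho[A,\omega]=[A,\rho\,\omega]=0$, by
Proposition~\ref{p:hol}(b),(c) and~\eqref{eq:central}. Now let $\omega\in P^\perp$. The
skew-adjoint map $\ad A$ preserves $P$, so $[A,\omega]\in P^\perp$. On the other hand
$\omega$ is odd, because $P\supset\so(V)_+$. Thus $[A,\omega]$ is even and lies in $P$.
Hence $[A,\omega]=0$, and Step~1 is complete.

\medskip\noindent\textbf{Step 2: $A$ commutes with all $R(u,v)$, and $\rho(A)=0$.}
Taking adjoints in Step~1 gives $\ad A\circ\rho=0$, which is the first claim. For
$y\in W$ and $B$ in the Lie algebra of $K$, equivariance and Step~1 give
\[
\rho(A(By))=\rho[B,A(y)]=0 .
\]
The vectors $By$ span $W$, since a vector of $W$ orthogonal to all of them is fixed by $K$ and
vanishes by (F1). Hence $\rho(A)=0$.

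\medskip\noindent\textbf{Step 3: $R^N(Z,V)=0$.}
Let $(e_a)$ be an orthonormal basis of $V$, and let $\Ric(v):=\sum_aR(v,e_a)e_a$ be the
self-adjoint Ricci endomorphism of $R$. As $A$ is skew, we have
$A=\frac12\sum_aAe_a\wedge e_a$ and $\sum_aAe_a\otimes e_a=-\sum_ae_a\otimes Ae_a$. By
Step~2 and the first Bianchi identity, for all $v\in V$,
\begin{equation}\label{eq:bianchi}
\begin{split}
0=\rho(A)v&=\tfrac12\sum_aR(Ae_a,e_a)v
=\tfrac12\sum_a\big(R(v,e_a)Ae_a-R(v,Ae_a)e_a\big)\\
&=\sum_aR(v,e_a)Ae_a=A\,\Ric(v).
\end{split}
\end{equation}
Taking adjoints gives $\Ric\circ A=0$. As $x$ was arbitrary, $\Ric$ vanishes on $Z$.
So for $z\in Z$,
\[
\sum_a\g{R^N(z,e_a)e_a}{z}=\g{\Ric(z)}{z}=0 .
\]
By (F2) every summand is zero, and $R^N(z,e_a)=0$ for all $a$.

\medskip\noindent\textbf{Step 4: the remaining assertions.}
The space $Z$ is invariant under each $A(x)$ by its definition, and under $\frakh$
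by~\eqref{eq:central}. Hence it is invariant under $\bh(W)$. It is also $K$-invariant,
by equivariance. If $\bh(W)\not\subset\frakh$, then some $A(x)$ is non-zero. Being odd
and skew, it maps $U$ onto a non-zero subspace of $W$. Thus $Z\cap W$ is a non-zero
$\Hol(M)$-invariant subspace, and it contains some $W_i$ by (F1).
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:main}

We need two elementary lemmas. For a curve $c$ in $M$ with $c(0)=p$, let
$\tau_t:V\to\osc_{c(t)}f$ be the split-parallel displacement along $c$, and put
$x(t):=\tau_t^{-1}\dot c(t)\in W$.

\begin{lemma}\label{le:ode}
Let $E\subset V$ be an $\bh(W)$-invariant subspace containing all $x(t)$. Let $\gamma$
be a curve in $N$ and $u(t):E\to T_{\gamma(t)}N$ a curve of linear maps, such that
$\gamma(0)=o$, $u(0)$ is the inclusion, and
\begin{equation}\label{eq:ode}
\dot\gamma(t)=u(t)\,x(t),\qquad
\frac{\nabla^N}{dt}\big(u(t)v\big)=u(t)\,\bh(x(t))\,v\quad(v\in E).
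\end{equation}
Then $\gamma=f\circ c$ and $u(t)=\tau_t|E$.
\end{lemma}

\begin{proof}
The system~\eqref{eq:ode} is a first order ordinary differential equation on the total
space of $\mathrm{Hom}(E,TN)$. By~\eqref{eq:GW} and because $\bh$ is split-parallel,
$(f\circ c,\tau_t|E)$ is a solution, and it has the same initial value.
\end{proof}

\begin{lemma}\label{le:cover}
If $f(M)$ is an orbit $G\cdot o$ of a connected Lie subgroup $G\subset\Iso(N)$, then
$f:M\to G\cdot o$ is a Riemannian covering.
\end{lemma}

\begin{proof}
A smooth map into $N$ with values in an orbit is smooth as a map into that
orbit~\cite[\S5]{KMS}. So $f:M\to G\cdot o$ is a surjective isometric immersion, and
the dimensions agree by Sard's theorem. A local isometry with complete domain is a
covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We prove (a)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(e)$\Rightarrow$(a).

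\medskip\noindent\textbf{(a)$\Rightarrow$(d).}
Suppose that (d) fails. By Theorem~\ref{th:key}, $Z$ is $\bh(W)$-invariant, contains
some $W_i$, and satisfies $R^N(Z,Z)=0$. Let $c$ be the geodesic of $M$ with
$\dot c(0)=x\in W_i$, so that $x(t)=x$. Put $z(t):=\int_0^te^{s\bh(x)}x\,ds\in Z$. By
(F4), $\exp_o|Z$ preserves covariant derivatives. Hence
\[
\gamma(t):=\exp_o z(t),\qquad u(t):=T_{z(t)}\exp_o\circ\,e^{t\bh(x)}|Z
\]
solve~\eqref{eq:ode} with $E=Z$. By Lemma~\ref{le:ode}, $f\circ c$ stays in the flat
$\exp_o(Z)$. These geodesics fill $L_i(p)$, so (a) fails.

\medskip\noindent\textbf{(d)$\Rightarrow$(c).}
By (d), Proposition~\ref{p:hol}(b) and (F3), there is a linear map $W\to\fraki(N)$,
$x\mapsto X^x$, with
\[
X^x(o)=x,\qquad \nabla^N_vX^x=\bh(x)v\quad(v\in V).
\]
Let $G\subset\Iso(N)$ be generated by all $\exp X^x$. It is arcwise connected, hence a
connected Lie subgroup~\cite[Vol.~I, App.~4]{KN}, and its Lie algebra contains every
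$X^x$.

Given a curve $c$ in $M$ with $c(0)=p$, let $g(t)\in G$ be the solution of
$g^{-1}\dot g=X^{x(t)}$ with $g(0)=\mathrm{Id}$. This means that
$\frac{d}{dt}\,g(t)(q)=T_qg(t)\,X^{x(t)}(q)$ for all $q\in N$. Evaluate this identity at
$q=o$, and also differentiate it covariantly in a direction $v\in V$. Since $\nabla^N$
is torsion-free and $g(t)$ is an isometry, we find that $\gamma(t):=g(t)(o)$ and
$u(t):=T_og(t)|V$ solve~\eqref{eq:ode} with $E=V$. By Lemma~\ref{le:ode},
\begin{equation}\label{eq:lift}
g(t)(o)=f(c(t)),\qquad T_og(t)|V=\tau_t .
\end{equation}
In particular $f(M)\subset G\cdot o$. Conversely, every element of $G$ is a product
$\exp X^{x_1}\cdots\exp X^{x_k}$. Since $M$ is complete, there is a broken geodesic $c$
with $x(t)=x_j$ on $(j-1,j)$ for $j=1,\dots,k$. For this curve the product equals
$g(k)$. Hence $f(M)=G\cdot o$.

By Lemma~\ref{le:cover}, every curve in $f(M)$ starting at $o$ has the form $f\circ c$
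with $c(0)=p$. By~\eqref{eq:lift}, the tangential parallel displacement along it is
induced by an element of $G$. A curve with another starting point can be moved to $o$
by an element of $G$, and conjugation gives the same conclusion for it. This proves (c).

\medskip\noindent\textbf{(c)$\Rightarrow$(b).}
Any two points of $f(M)$ are joined by a curve, so the group in (c) is transitive on
$f(M)$.

\medskip\noindent\textbf{(b)$\Rightarrow$(e).}
The de~Rham splitting of $T_o\bar M_i=W_i$ into a flat part and irreducible parts is
determined, up to order, by the curvature tensor $R^N|W_i$. The connected group
$\Hol(M_i)$ preserves this tensor (see Section~\ref{se:hom}), so it preserves each part.
As it acts irreducibly on $W_i$, the space $\bar M_i$ is irreducible or flat.

Suppose that $\bar M_i$ is flat. Both $D^i$ and $R^N|TM$ are $\nabla^M$-parallel, so
$\g{R^N(y,z)z}{y}=0$ for all $q\in M$ and $y,z\in D^i_q$. By (F2), $R^N(y,z)=0$, and
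therefore
\[
\g{R^N(u,v)y}{z}=\g{R^N(y,z)u}{v}=0\qquad(u,v\in T_{f(q)}N).
\]
Write $f(M)=G\cdot o$. By Lemma~\ref{le:cover}, each Killing field $X$ in the Lie
algebra of $G$ induces a vector field on $M$, and the values $X(o)$ fill $W$. By (F3)
and the last display,
\[
\g{\nabla^M_yX}{z}=\g{\nabla^N_yX}{z}=0\qquad(q\in M,\ y,z\in D^i_q).
\]
So the $D^i$-component of $X$ restricts to a parallel vector field on $L_i(p)$, which
vanishes by (F1). Thus all values $X(o)$ are orthogonal to $W_i$, a contradiction.

\medskip\noindent\textbf{(e)$\Rightarrow$(a).}
If $f(L_i(p))$ lies in a flat, then $W_i$ is tangent to a maximal flat. Hence $\bar M_i$
is flat. Its dimension is at least two, so it is not irreducible.
\end{proof}

\end{document}
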